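\documentclass[12pt,a4paper,reqno]{amsart}

\parskip\medskipamount

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\nm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}

\title[Free spaces over manifolds: a short proof]{A short proof of the Metric Approximation Property for Lipschitz-free spaces over manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith and Talimdjioski proved that if $M$ is a closed $C^1$-submanifold of $\R^N$, metrised by an arbitrary norm, then the Lipschitz-free space $\free{M}$ has the Metric Approximation Property. We give a short, self-contained proof, in which the finite-rank operators come from averaging a step function over small balls.
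\end{abstract}

\maketitle

\section{Introduction}\label{sect_intro}

Let $M$ be a metric space with a base point $x_0$. The Lipschitz functions $f\colon M\to\R$ with $f(x_0)=0$ form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant $\Lip(f)$. The evaluations $\delta_x\colon f\mapsto f(x)$, $x\in M$, span a subspace of $\Lip_0(M)^*$ whose closure is the \emph{Lipschitz-free space} $\free{M}$. The map $x\mapsto\delta_x$ is an isometry, and $\delta_{x_0}=0$. If $F$ is a Lipschitz map from $M$ to a Banach space $Y$ and $F(x_0)=0$, then composing $F$ with norm-one functionals on $Y$ shows that $\nm{\sum_i a_iF(x_i)}\leq\Lip(F)\nm{\sum_i a_i\delta_{x_i}}$. Hence $F$ has a \emph{linearisation}, that is, an operator $T\colon\free{M}\to Y$ with $T\delta_x=F(x)$ for all $x\in M$ and $\nm{T}\leq\Lip(F)$. For the general theory we refer to \cite{weaver}.

A Banach space has the \emph{bounded approximation property} (BAP) if, for some $\lambda\geq1$, its identity can be approximated uniformly on compact sets by finite-rank operators of norm at most $\lambda$. If $\lambda=1$ will do, it has the \emph{metric approximation property} (MAP). Godefroy and Kalton \cite{gk} proved that $\free{X}$ has the MAP for every finite-dimensional normed space $X$. By contrast, Godefroy and Ozawa \cite{go} found a compact metric space whose free space fails even the approximation property. For arbitrary $M\subseteq\R^N$, Lancien and Perneck\'a \cite{lp} showed that $\free{M}$ has the BAP, and Godefroy \cite{survey} asked whether it must have the MAP. Perneck\'a and Smith \cite{ps} gave a positive answer for a class of compact sets that includes the convex ones. Smith and Talimdjioski observed that some smooth compact surfaces lie outside this class, and proved the following result.

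\begin{thm}[{\cite[Theorem 1.1]{st}}]\label{thm_main}
Let $M$ be a closed $C^1$-submanifold of $\R^N$, with any base point and with the metric induced by any norm $\nm{\cdot}$ on $\R^N$. Then $\free{M}$ has the MAP.
\end{thm}

Here `closed' means closed as a subset of $\R^N$, so $M$ may be unbounded.

The purpose of this note is to give a simpler proof. We keep the outline of \cite{st}, which is to retract a neighbourhood onto $M$, convolve, and cut off at infinity. As far as we know, that paper contains the only previous proof. Three observations remove most of its work.

First, we use a retraction $\psi$ that extends to a $C^1$ map on all of $\R^N$, and we compare $\psi(\cdot+z)$ with $\psi$ rather than with the identity. The key estimate, a version of \cite[Lemma 2.5]{st}, is then a single application of the mean value inequality. Tangent spaces do not appear, and near and distant pairs of points are treated together.

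Second, averaging over balls turns a uniformly small error into an error with small Lipschitz constant. We can therefore reach finite rank by replacing the integrand with a step function. This takes the place of the second derivative estimates, the interpolation on cubes in charts, and the gluing of the interpolants in \cite{st}. The device of averaging over balls comes from Begun's proof \cite{begun} of Bourgain's almost extension theorem.

Third, the logarithmic cut-off, which \cite{st} takes from \cite[Proposition 5.1]{gk}, can be replaced by a linear one that does not increase Lipschitz constants at all. A similar computation, for the weight $n/(n+d(x,x_0))$, appears in Jung's proof of \cite[Theorem B]{jung}.

Section \ref{sect_anc} contains these ingredients, and Section \ref{sect_proof} assembles them. No result from the papers above is used in the proof. In Section \ref{sect_open} we note that the argument also yields the theorem of Perneck\'a and Smith, and mention what remains open.

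\section{Ancillary results}\label{sect_anc}

Fix a norm $\nm{\cdot}$ on $\R^N$. All Lipschitz constants and operator norms on $\R^N$ refer to it. We write $B_s=\{z\in\R^N:\nm{z}\leq s\}$, and $|E|$ for the Lebesgue measure of a Borel set $E\subseteq\R^N$.

\begin{defn}
A set $M\subseteq\R^N$ is a \emph{$C^1$-submanifold} of dimension $k$ if each $p\in M$ admits a $C^1$-diffeomorphism $\phi\colon V\to U$ between open subsets of $\R^N$ such that $0\in V$, $\phi(0)=p$ and $\phi(V\cap(\R^k\times\{0\}))=M\cap U$.
\end{defn}

From now on $M$ is a closed $C^1$-submanifold of $\R^N$. We translate it so that its base point is $0$.

The existence of $C^1$ neighbourhood retractions goes back to Whitney \cite[Lemma 23]{whitney}. We need one only near a compact set, and there it can be obtained by the standard device of composing local retractions.

\begin{lem}\label{lem_retraction}
Let $K\subseteq M$ be compact and non-empty. There is a $C^1$ map $\psi\colon\R^N\to\R^N$ that equals the identity on $M$ and outside a bounded set, and maps a neighbourhood of $K$ into $M$.
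\end{lem}

\begin{proof}
Given $p\in K$, take $\phi\colon V\to U$ as in the definition, and shrink $V$ and $U$ so that $V$ is a Euclidean ball centred at $0$. Let $P$ be the coordinate projection onto $\R^k\times\{0\}$. Then $\pi=\phi\circ P\circ\phi^{-1}$ is a $C^1$ map from $U$ into $M$ that fixes each point of $M\cap U$. Choose a $C^1$ function $\chi$ with compact support in $U$ that equals $1$ on an open set $W_p\ni p$. Put
\[
\psi_p(u)=u+\chi(u)(\pi(u)-u)\quad\text{if }u\in U,\qquad \psi_p(u)=u\quad\text{otherwise}.
\]
The map $\psi_p$ is $C^1$, equals the identity on $M$ and outside a bounded set, and sends $W_p$ into $M$.

Cover $K$ by $W_{p_1},\dots,W_{p_m}$ and set $\psi=\psi_{p_m}\circ\dots\circ\psi_{p_1}$. Only the last assertion needs checking. Let $x\in K$, say $x\in W_{p_i}$. The composition of the first $i-1$ maps is continuous and fixes $x$, so it sends a neighbourhood of $x$ into $W_{p_i}$. Then $\psi_{p_i}$ sends $W_{p_i}$ into $M$, and the remaining maps fix $M$ pointwise.
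\end{proof}

The Lipschitz constant of $\psi$ may be large. However, it is nearly $1$ on each small translate of $K$.

\begin{prop}\label{prop_translates}
Let $K\subseteq M$ be compact and non-empty, and let $\epsilon>0$. There exist $s\in(0,1]$ and a continuous map $\psi\colon K+B_s\to M$ such that
\begin{equation}\label{eq_translates}
\nm{\psi(x+z)-x}\leq\epsilon\quad\text{and}\quad\nm{\psi(x+z)-\psi(y+z)}\leq(1+\epsilon)\nm{x-y}
\end{equation}
for all $x,y\in K$ and $z\in B_s$.
\end{prop}

\begin{proof}
Take $\psi$ from Lemma \ref{lem_retraction}. As it is the identity outside a bounded set, both $\psi$ and its derivative $D\psi$ are uniformly continuous on $\R^N$. By this and the compactness of $K$, there is $s\in(0,1]$ such that $\psi(K+B_s)\subseteq M$ and, for each $z\in B_s$, the map
\[
\Delta_z(u)=\psi(u+z)-\psi(u),\qquad u\in\R^N,
\]
satisfies $\nm{\Delta_z(u)}\leq\epsilon$ and $\nm{D\Delta_z(u)}\leq\epsilon$ for all $u$. By the mean value inequality, $\Lip(\Delta_z)\leq\epsilon$. Since $\psi(x+z)=x+\Delta_z(x)$ for $x\in K$, both estimates follow.
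\end{proof}

Next we consider averages. Let $K\subseteq\R^N$ be compact, let $s>0$ and let $Y$ be a Banach space. For a bounded Bochner integrable map $g\colon K+B_s\to Y$, define $Ag\colon K\to Y$ by
\[
Ag(x)=\frac{1}{|B_s|}\int_{B_s}g(x+z)\,\mathrm{d}z=\frac{1}{|B_s|}\int_{x+B_s}g(u)\,\mathrm{d}u.
\]
Write $\nm{g}_\infty=\sup_u\nm{g(u)}$. The following estimate is of the kind used in \cite{begun}.

\begin{lem}\label{lem_average}
We have $\nm{Ag}_\infty\leq\nm{g}_\infty$ and $\Lip(Ag)\leq\frac{2N}{s}\nm{g}_\infty$.
\end{lem}

\begin{proof}
The first inequality is clear. Let $x,y\in K$ and $t=\nm{x-y}$. If $t\geq s$, the required bound on $\nm{Ag(x)-Ag(y)}$ follows from the first inequality. If $t<s$, then $x+B_s$ and $y+B_s$ both contain $x+B_{s-t}$, and the integrals over this ball cancel. Hence
\[
\nm{Ag(x)-Ag(y)}\leq2\Bigl(1-\Bigl(1-\frac{t}{s}\Bigr)^N\Bigr)\nm{g}_\infty\leq\frac{2Nt}{s}\nm{g}_\infty.\qedhere
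\]
\end{proof}

Our last lemma passes from bounded parts of $M$ to the whole of $M$.

\begin{lem}\label{lem_cutoff}
Let $R>0$, let $Y$ be a Banach space, and let $G\colon M\cap B_R\to Y$ be $L$-Lipschitz with $G(0)=0$. Define $F(x)=(1-\nm{x}/R)\,G(x)$ for $x\in M\cap B_R$, and $F(x)=0$ for $x\in M\setminus B_R$. Then $F$ is $L$-Lipschitz on $M$.
\end{lem}

\begin{proof}
Put $\mu(x)=\max\{0,1-\nm{x}/R\}$, and let $x,y\in M$ with $\nm{x}\leq\nm{y}$. We may assume that $x\in B_R$, as otherwise $F(x)=F(y)=0$. Then
\[
F(x)-F(y)=(\mu(x)-\mu(y))\,G(x)+\mu(y)\,(G(x)-G(y)),
\]
where the last term is omitted if $y\notin B_R$. Now $\Lip(\mu)\leq1/R$, $\nm{G(x)}\leq L\nm{x}$ and $\mu(y)\leq\mu(x)$. Therefore
\[
\nm{F(x)-F(y)}\leq\Bigl(\frac{\nm{x}}{R}+\mu(x)\Bigr)L\nm{x-y}=L\nm{x-y}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sect_proof}

We first approximate the map $x\mapsto\delta_x$ on a compact part of $M$.

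\begin{prop}\label{prop_finite}
Let $K\subseteq M$ be compact and non-empty, and let $\epsilon>0$. There is a map $G$ from $K$ into a finite-dimensional subspace of $\free{M}$ such that $\Lip(G)\leq1+2\epsilon$ and $\nm{G(x)-\delta_x}\leq2\epsilon$ for all $x\in K$.
\end{prop}

\begin{proof}
Take $s$ and $\psi$ from Proposition \ref{prop_translates}, and define $g\colon K+B_s\to\free{M}$ by $g(u)=\delta_{\psi(u)}$. Since $x\mapsto\delta_x$ is an isometry, averaging \eqref{eq_translates} over $z\in B_s$ gives
\[
\nm{Ag(x)-\delta_x}\leq\epsilon\quad(x\in K)\qquad\text{and}\qquad\Lip(Ag)\leq1+\epsilon.
\]
The map $g$ is continuous on a compact set, so there is a Borel map $h\colon K+B_s\to\free{M}$ that takes only finitely many values and satisfies $\nm{h-g}_\infty\leq\epsilon s/(2N)$. Set $G=Ah$. Its range lies in the span of the values of $h$. By Lemma \ref{lem_average}, the difference $G-Ag=A(h-g)$ has both supremum norm and Lipschitz constant at most $\epsilon$, and the result follows.
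\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $n\in\N$. As $M$ is closed, $M\cap B_n$ is compact. Let $G_n$ be given by Proposition \ref{prop_finite} for $K=M\cap B_n$ and $\epsilon=1/n$. Define $F_n\colon M\to\free{M}$ by
\[
F_n(x)=\Bigl(1-\frac{\nm{x}}{n}\Bigr)\bigl(G_n(x)-G_n(0)\bigr)\quad\text{if }\nm{x}\leq n,\qquad F_n(x)=0\quad\text{otherwise}.
\]
Then $F_n(0)=0$, the range of $F_n$ lies in a finite-dimensional subspace, and $\Lip(F_n)\leq1+2/n$ by Lemma \ref{lem_cutoff}. So the linearisation $T_n\colon\free{M}\to\free{M}$ of $F_n$ has finite rank, and $\nm{T_n}\leq1+2/n$.

For each $x\in M$ we have $G_n(x)\to\delta_x$, and in particular $G_n(0)\to\delta_0=0$. Hence $T_n\delta_x=F_n(x)\to\delta_x$. The finite-rank operators $(1+2/n)^{-1}T_n$ thus have norm at most $1$ and converge to the identity pointwise on the span of the $\delta_x$. This span is dense, so they converge pointwise on $\free{M}$, and hence uniformly on its compact subsets.
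\end{proof}

\section{Open problems}\label{sect_open}

The manifold structure entered the proof only through Proposition \ref{prop_translates}. Consequently, $\free{M}$ has the MAP for every closed set $M\subseteq\R^N$ that satisfies the conclusion of that proposition. This covers the main result of \cite{ps} as well.

\begin{thm}[{\cite[Theorem 1.1]{ps}}]
Let $M$ be a compact subset of $(\R^N,\nm{\cdot})$. Suppose that for each $\xi>0$ there is a $(1+\xi)$-Lipschitz map $\Psi$ from a neighbourhood of $M$ into $M$ that moves no point by more than $\xi$. Then $\free{M}$ has the MAP.
\end{thm}

\begin{proof}
Given $\epsilon>0$, take $\Psi$ for $\xi=\epsilon/2$, and choose $0<s\leq\min\{1,\xi\}$ so that $\Psi$ is defined on $M+B_s$. Then $\psi=\Psi$ satisfies \eqref{eq_translates} for all $x,y\in M$ and $z\in B_s$, so Section \ref{sect_proof} applies.
\end{proof}

To our knowledge, Godefroy's question for general closed subsets of $\R^N$ is still open. So is the special case, raised in \cite[Section 4]{st}, of the unit sphere of an arbitrary norm on $\R^N$, $N\geq3$. Our proof of Proposition \ref{prop_translates} relies on the continuity of $D\psi$, and so does not extend to such spheres.

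\begin{thebibliography}{99}

\bibitem{begun} B.~Begun, \emph{A remark on almost extensions of Lipschitz functions}, Israel J. Math. \textbf{109} (1999), 151--155.

\bibitem{survey} G.~Godefroy, \emph{A survey on Lipschitz-free Banach spaces}, Comment. Math. \textbf{55} (2015), 89--118.

\bibitem{gk} G.~Godefroy and N.~J.~Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{go} G.~Godefroy and N.~Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1681--1687.

\bibitem{jung} M.~Jung, \emph{Approximation properties of Banach spaces and their Lipschitz-free spaces}, arXiv:2612.10642 (2026).

\bibitem{lp} G.~Lancien and E.~Perneck\'a, \emph{Approximation properties and Schauder decompositions in Lipschitz-free spaces}, J. Funct. Anal. \textbf{264} (2013), 2323--2334.

\bibitem{ps} E.~Perneck\'a and R.~J.~Smith, \emph{The metric approximation property and Lipschitz-free spaces over subsets of $\R^N$}, J. Approx. Theory \textbf{199} (2015), 29--44.

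\bibitem{st} R.~J.~Smith and F.~Talimdjioski, \emph{Lipschitz-free spaces over manifolds and the Metric Approximation Property}, arXiv:2206.04953 (2022).

\bibitem{weaver} N.~Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\bibitem{whitney} H.~Whitney, \emph{Differentiable manifolds}, Ann. of Math. (2) \textbf{37} (1936), 645--680.

\end{thebibliography}

\end{document}
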